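# Smooth Curves of Every Large Genus: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J. A. Chen's theorem that a smooth projective variety of dimension at least three contains smooth curves of all sufficiently large genera. The curves lie on surfaces defined by a $2\times2$ determinant. Their genus depends linearly, with slope $-1$, on the degree of a line bundle on a single auxiliary curve.

## Introduction

A smooth quadric in $\mathbb P^3$ carries smooth curves of every genus, namely those of bidegree $(2,g+1)$. Other varieties may miss the small genera: an abelian variety, for instance, has no rational curves. Chen [C] showed that, from dimension three on, only finitely many genera can be missed.

**Theorem 1.** *Let $X$ be a smooth projective variety of dimension $n\ge3$ over an algebraically closed field. There is an integer $g_0=g_0(X)$ such that every integer $g\ge g_0$ is the genus of a smooth irreducible curve $C\subset X$.*

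Chen's proof, the only earlier one known to us, places eighteen specially chosen curves, nine of them nodal, on a smooth surface. The genus then becomes a quadratic polynomial in eighteen variables. Lagrange's four-square theorem and a parity argument show that it takes the required values, with bounds on the variables, and Reider's theorem supplies smooth curves. Ciliberto, Flamini and Zaidenberg [CFZ] treat the related problem for geometric genera, but the curves they construct are allowed to have nodes.

The proof below uses one smooth curve $A$, and the genus is a *linear* function of one parameter. For each $e$ in a long interval, we construct a surface through $A$ with a pencil of degree $e$ on $A$. All other relevant intersection numbers are independent of $e$, and a very ample divisor on the surface has genus equal to a constant minus $e$. No number theory, configuration of curves or theorem on adjoint series is needed, and the argument works in every characteristic.

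From [C] we keep the general plan: reduce to a threefold, work on a special surface, and cover the large integers by intervals. Chen credits Harris and Voisin with the suggestion to use surfaces with large Picard group. The link between determinantal equations and line bundles is classical (see [B]), and our smoothness argument is the usual dimension count, as in [KA].

Section 1 constructs the surface, and Section 2 proves Theorem 1. Section 3 gives an explicit value of $g_0$ for complex threefolds.

Varieties are irreducible. Besides adjunction and Serre vanishing, the proof of Theorem 1 uses the following facts from [H].

* On a smooth projective variety of dimension $\ge2$, a general hyperplane section is smooth and irreducible, and every effective ample divisor is connected (II.8.18, III.7.9, III.7.9.1).
* On a smooth projective curve of genus $\gamma$, a line bundle of degree $\ge2\gamma$ is base point free (IV.3.2). It therefore has two sections with no common zero.
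* The sum of a very ample divisor and a base point free divisor is very ample (Exercise II.7.5).

## 1. A Determinantal Lemma

Let $X$ be a smooth projective threefold and $L$ a very ample divisor on $X$. Put
$$\delta=L^3,\qquad \kappa=K_X\cdot L^2,$$
and assume that
$$H^1(X,6L)=H^2(X,5L)=0,\qquad \kappa+2\le\delta. \tag{$*$}$$
Any sufficiently large multiple of a very ample divisor satisfies $(*)$.

Two general sections $f_1,f_2\in H^0(X,L)$ cut out a smooth irreducible curve $A$. We have $L\cdot A=\delta$ and $K_A=(K_X+2L)|_A$, so
$$2g(A)=\kappa+2\delta+2\le3\delta.$$
The Koszul sequence
$$0\to\mathcal O_X(5L)\to\mathcal O_X(6L)^{\oplus2}\to\mathcal I_A(7L)\to0$$
gives $H^1(X,\mathcal I_A(7L))=0$. Hence every section of $\mathcal O_A(7L)$ extends to $X$.

**Lemma 1.** *Let $e$ be an integer with $3\delta\le e\le4\delta$. There exist a smooth irreducible surface $S\in|14L|$ containing $A$, and an effective divisor $F$ on $S$, such that:*

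1. *$|F|$ is base point free, $F^2=0$ and $F\cdot A=e$;*
2. *$F$ is the complete intersection in $X$ of two members of $|7L|$.*

*Proof.* Write $\mathcal O_A(7L)=N\otimes N'$ with $\deg N=e$ and $\deg N'=7\delta-e$. Both degrees are at least $3\delta\ge2g(A)$. Choose $s_1,s_2\in H^0(A,N)$ with no common zero, and $t_1,t_2\in H^0(A,N')$ with no common zero. Let $W$ be the affine space of matrices
$$M=\begin{pmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{pmatrix},\qquad u_{ij}\in H^0(X,7L),\qquad u_{ij}|_A=s_it_j.$$
It is nonempty, and each entry ranges independently over a translate of $V=H^0(X,\mathcal I_A(7L))$. Take $M\in W$ general and set $S=\{\det M=0\}$. Clearly $A\subset S$.

*The surface is smooth.* Fix $p\in X$, trivialize $L$ near $p$, and let $c$ be the rank of the map $V\to\mathcal O_{X,p}/\mathfrak m_p^2$. The space $V$ contains $f_1H^0(X,6L)+f_2H^0(X,6L)$, and $6L$ is very ample. So $c=4$ if $p\notin A$. If $p\in A$, the image is spanned by $df_1,df_2$, and $c=2$.

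We claim that $W_p=\{M\in W:\det M\in\mathfrak m_p^2\}$ has codimension at least $c$ in $W$. There are two cases.

* All entries of $M$ vanish at $p$. This is impossible if $p\in A$, and it imposes four independent conditions if $p\notin A$.
* Some entry is nonzero at $p$, say $u_{11}$. Keep $u_{11},u_{12},u_{21}$ fixed and add $v\in V$ to $u_{22}$. This adds $u_{11}v$ to the determinant. Since $u_{11}$ is a unit at $p$, membership in $W_p$ prescribes the class of $v$ modulo $\mathfrak m_p^2$. The set of such $v$ is empty or has codimension $c$.

This proves the claim. As $4>\dim X$ and $2>\dim A$, the set of pairs $(p,M)$ with $M\in W_p$ has dimension less than $\dim W$. A general $M$ thus lies in no $W_p$, and $S$ is a smooth surface. Being ample, $S$ is connected and hence irreducible. Moreover $M$ vanishes at no point, since $M(p)=0$ would imply $M\in W_p$.

*The pencil.* The matrix $M$ has rank one at every point of $S$, so its columns define a morphism
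$$\varphi=(u_{11}:u_{21})=(u_{12}:u_{22})\colon S\to\mathbb P^1.$$
Its restriction to $A$ is $(s_1:s_2)$, of degree $e>0$. The fibre $F$ of $\varphi$ over $(0:1)$ is therefore a divisor satisfying (1).

For (2), we check that $F=\{u_{11}=u_{12}=0\}$ as subschemes of $X$. At each point of either scheme the first row of $M$ vanishes, so $u_{21}$ or $u_{22}$ is nonzero. Where $u_{21}\ne0$, the ideal of $F$ in $X$ is $(\det M,u_{11})=(u_{11},u_{12})$. The case $u_{22}\ne0$ is symmetric. ∎

*Remark 1.* The entries of $M$ define a morphism $X\to\mathbb P^3$ that sends $A$ into a smooth quadric, with bidegree $(e,7\delta-e)$. The surface $S$ is the preimage of the quadric, and $F$ is the preimage of a line on it.

## 2. Main Theorem

We keep the notation of Section 1 and put $a(L)=646\delta+38\kappa+1$. The values of the coefficients play no role in the proof of Theorem 1.

**Lemma 2.** *If $L$ satisfies $(*)$, then every integer in $[a(L),\,a(L)+\delta]$ is the genus of a smooth irreducible curve in $X$.*

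*Proof.* Take $e$, $S$ and $F$ as in Lemma 1, and write $L$ also for $L|_S$. The sections $f_1,f_2$ generate the ideal of $A$, so $|L-A|$ is base point free on $S$. Hence
$$D=L+(L-A)+F$$
is very ample on $S$, and a general $C\in|D|$ is smooth and irreducible.

The divisors $L$, $A$, $F$ of $S$ are complete intersections in $X$, of classes $14L^2$, $L^2$, $49L^2$ respectively. Thus $D=2L-A+F$ has class $76L^2$ in $X$. Since $K_S=(K_X+14L)|_S$, we get
$$K_S\cdot D=76(\kappa+14\delta).$$
Comparing $K_A=(K_X+2L)|_A$ with $K_A=(K_S+A)|_A$ gives $A^2=-12\delta$. So the intersection numbers on $S$ are
$$L^2=14\delta,\quad L\cdot A=\delta,\quad L\cdot F=49\delta,\quad A^2=-12\delta,\quad F^2=0,\quad A\cdot F=e.$$
Only the last depends on $e$. It follows that
$$D^2=56\delta-4\delta+196\delta-12\delta-2e=236\delta-2e,$$
and adjunction gives
$$g(C)=1+\tfrac12\,(D^2+K_S\cdot D)=650\delta+38\kappa+1-e=a(L)+(4\delta-e).$$
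Now let $e$ run from $3\delta$ to $4\delta$. ∎

*Proof of Theorem 1.* After taking general hyperplane sections, we may assume $\dim X=3$. Fix a very ample divisor $H$, and put
$$d=H^3,\qquad a_m=a(mH)=646\,dm^3+38\,(K_X\cdot H^2)\,m^2+1.$$
Then $a_m\to\infty$ and $a_{m+1}-a_m=O(m^2)$. By this and Serre vanishing, there is an $m_0$ such that, for all $m\ge m_0$,
$$mH\text{ satisfies }(*)\qquad\text{and}\qquad a_{m+1}-a_m\le dm^3. \tag{$**$}$$
Given $g\ge a_{m_0}$, let $m\ge m_0$ be the largest integer with $a_m\le g$. Then
$$a_m\le g<a_{m+1}\le a_m+dm^3.$$
Lemma 2, applied to $L=mH$, gives a smooth irreducible curve of genus $g$. So $g_0=a_{m_0}$ works. ∎

## 3. A Variant, and an Example

Over $\mathbb C$, Kodaira vanishing makes the bound explicit. We have not tried to optimize the constants.

**Theorem 2.** *Let $X$ be a smooth complex projective threefold, and $H$ a very ample divisor with $H^3=d$. Let $k\ge2015$ be an integer such that $kH-K_X$ is ample. Then Theorem 1 holds with $g_0=684\,dk^3$.*

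*Proof.* We check $(**)$ for $m\ge k$. Put $L=mH$. The divisor $jL-K_X$ is ample for all $j\ge1$, so Kodaira's theorem gives the vanishing in $(*)$. Also
$$\delta-\kappa=m^2\,(mH-K_X)\cdot H^2\ge m^2\ge2.$$
Since $K_X\cdot H^2<md$ and $m\ge2015$,
$$a_{m+1}-a_m\le646\,d\,(3m^2+3m+1)+38\,dm\,(2m+1)=d\,(2014m^2+1976m+646)\le dm^3.$$
Thus we may take $m_0=k$. Finally, $\kappa+2\le\delta$ for $L=kH$ gives $a_k\le684\,dk^3$. ∎

**Example.** Let $X\subset\mathbb P^4$ be any smooth complex hypersurface of degree $d$. Here $K_X=(d-5)H$, so we may take $k=\max(d,2015)$. In particular, if $d\ge2015$, then $X$ contains smooth irreducible curves of every genus $g\ge684\,d^4$.
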